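\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\bits}{\{\pm1\}}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{The Gamma question without list decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{A short proof of Monin's theorem}

We derive from the Cauchy--Schwarz inequality that every positive Gamma value is at least $1/2$. We then obtain the description of the oracles with Gamma value $0$ in terms of infinitely often equal functions.

Throughout, bits are written as $+1$ and $-1$. For infinite bit sequences $Y$ and $X$ let
\begin{align*}
\gamma(Y)&=\sup_{R\text{ computable}}\ \liminf_t \frac{|\{i<t: Y(i)=R(i)\}|}{t},\\
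\Gamma(X)&=\inf\{\gamma(Y): Y\le_T X\}.
\end{align*}
The first quantity is due to Hirschfeldt, Jockusch, McNicholl and Schupp~\cite{HJMS}. The second is due to Andrews, Cai, Diamondstone, Jockusch and Lempp~\cite{ACDJL}, who asked whether it can lie in $(0,1/2)$. Monin \cite[Thm.~5.6]{Blog}, \cite{Monin} showed that it cannot. More precisely, if $\Gamma(X)<1/2$ then $X$ computes a function of the following kind, and by a result of Monin and Nies~\cite{MN15} this forces $\Gamma(X)=0$.

\begin{definition}[\cite{MN15}]
A function $f$ with $f(n)<2^{(2^n)}$ for all $n$ is \emph{$2^{(2^n)}$-infinitely often equal} (i.o.e.) if each computable $g$ obeying the same bound satisfies $f(n)=g(n)$ for infinitely many $n$.
\end{definition}

Theorem~\ref{thm:main} below contains both implications. Its proof relies on no result from these papers.

\subsection*{Idea and structure of the proof}
If $\Gamma(X)>0$, then computable strings can keep a small distance from $X$-computable ones. Arrange a block of a sequence $Y\le_T X$ as a matrix $Z$. The oracle $X$ can find the sign vector that $Z$ stretches most. Any sign vector that keeps away from this one and from its negative is stretched by a constant factor less than the trivial bound allows. Multiplying $Z$ by such a computable vector leaves a shorter $X$-computable vector, so the step can be repeated. After $k$ rounds we have a computable string whose correlation with the block is exponentially small in $k$.

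We write $d(v,w)$ for the fraction of positions at which two strings $v,w$ of equal length differ. Strings are also treated as vectors, with inner product $v\cdot w$. For a vector or matrix $Z$, we write $\|Z\|^2$ for the sum of the squares of its entries. ``Almost all'' means all but finitely many.

\subsection*{From a small distance to distance one half}

\begin{definition}
We call $X$ \emph{avoidable} if there are an integer $b\ge2$ and a real $\delta\in(0,1]$ with the following property. For every $X$-computable sequence of strings $v_n\in\bits^{b^n}$ there is a computable sequence of strings $w_n\in\bits^{b^n}$ such that $d(v_n,w_n)\ge\delta$ for almost all $n$.
\end{definition}

\begin{lemma}\label{lem:positive}
If $\Gamma(X)>0$ then $X$ is avoidable.
\end{lemma}

\begin{proof}
Choose $b\ge2$ with $\Gamma(X)>3/b$. Given $\seq{v_n}$, let $Y$ be the concatenation $v_0v_1\cdots$. Some computable sequence $r_0r_1\cdots$, where $r_n$ has length $b^n$, agrees with $Y$ on a set of lower density greater than $3/b$. For large $n$ there are thus at least $3b^{n-1}$ agreements up to the end of $v_n$. At most $1+b+\dots+b^{n-1}\le 2b^{n-1}$ of them come before $v_n$. Hence $d(v_n,-r_n)\ge 1/b$.
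\end{proof}

\begin{fact}\label{fact:CS}
Suppose that $u,u'\in\bits^m$ agree in at most $\theta m$ positions, and also differ in at most $\theta m$ positions. Then each real matrix $Z$ with $m$ columns satisfies
\[ \|Zu\|^2+\|Zu'\|^2\le 2\theta m\,\|Z\|^2. \]
\end{fact}

\begin{proof}
Let $x$ be a row of $Z$. Let $p$ be the sum of the $x_iu_i$ over the positions where $u,u'$ agree, and $q$ the sum over the other positions. Applying Cauchy--Schwarz to $p$ and to $q$, we get
\[ (x\cdot u)^2+(x\cdot u')^2=(p+q)^2+(p-q)^2=2p^2+2q^2\le 2\theta m\,\|x\|^2. \]
Now sum over the rows.
\end{proof}

The next lemma is the main step. It is stated for integer vectors, rather than strings, so that the induction goes through.

\begin{lemma}\label{lem:amplify}
Let $X$ be avoidable via $b$ and $\delta$. Put $m_n=2b^n$ and $\theta=1-\delta/2$, and let $k\in\omega$. For every $X$-computable sequence of vectors $z_n\in\ZZ^{m_n^k}$ there is a computable sequence of strings $r_n\in\bits^{m_n^k}$ such that for almost all~$n$,
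\[ (z_n\cdot r_n)^2\le(\theta m_n)^k\,\|z_n\|^2. \]
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ take $r_n=(1)$.

Suppose the lemma holds for $k$, and let $z_n$ have length $m_n^{k+1}$. Cut $z_n$ into $m_n^k$ consecutive pieces of length $m_n$, and make them the rows of a matrix~$Z_n$. For $v\in\bits^{b^n}$ let $\bar v\in\bits^{m_n}$ be $v$ followed by $b^n$ ones. Let $v_n$ be the lexicographically first $v$ that maximises $\|Z_n\bar v\|^2$.

The sequence $\seq{v_n}$ is $X$-computable, so there is a computable sequence $\seq{w_n}$ with $d(v_n,w_n)\ge\delta$ for almost all $n$. For these $n$, the strings $\bar v_n$ and $\bar w_n$ agree in at most $m_n-\delta b^n=\theta m_n$ positions, and differ in at most $b^n\le\theta m_n$ positions. By the choice of $v_n$ and Fact~\ref{fact:CS},
\[ \|Z_n\bar w_n\|^2\le\tfrac12\bigl(\|Z_n\bar v_n\|^2+\|Z_n\bar w_n\|^2\bigr)\le\theta m_n\|z_n\|^2. \]

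Apply the inductive hypothesis to the $X$-computable vectors $z'_n=Z_n\bar w_n$, obtaining computable strings $r'_n$. Let $r_n$ be the concatenation of the strings $r'_n(i)\,\bar w_n$ for $i<m_n^k$. Then $\seq{r_n}$ is computable, and for almost all $n$,
\[ (z_n\cdot r_n)^2=(z'_n\cdot r'_n)^2\le(\theta m_n)^k\|z'_n\|^2\le(\theta m_n)^{k+1}\|z_n\|^2. \qedhere \]
\end{proof}

\begin{proposition}\label{prop:half}
Let $X$ be avoidable. For each bit sequence $Y\le_T X$ and each $\varepsilon>0$ there is a computable bit sequence $R$ such that
\[ \Bigl|\sum_{i<t}Y(i)R(i)\Bigr|\le\varepsilon t\quad\text{for almost all } t. \]
In particular, $\Gamma(X)\ge1/2$.
\end{proposition}

\begin{proof}
Keep the notation of Lemma~\ref{lem:amplify} and put $\eta=\varepsilon/3$. Choose $k$ with $\theta^k\le\eta^2$, and then an integer $K\ge b^k/\eta$. Cut $\omega$ into consecutive intervals: first $K$ of length $m_0^k$, then $K$ of length $m_1^k$, and so on. Call those of the $n$-th group $I_{n,j}$, where $j<K$.

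For each $j<K$, apply the lemma to the strings $z_n=Y\upharpoonright I_{n,j}$, and let $R\upharpoonright I_{n,j}$ be the resulting string $r_n$. There are only finitely many $j$, so $R$ is computable. Since $\|z_n\|^2=m_n^k$, almost all of our intervals $I$ satisfy
\[ \Bigl|\sum_{i\in I}Y(i)R(i)\Bigr|\le\theta^{k/2}|I|\le\eta|I|. \]

Now let $t\in I_{n,j}$ with $n\ge1$. The intervals before $I_{n,j}$ contribute at most $\eta t+O(1)$ in absolute value to $\sum_{i<t}Y(i)R(i)$. The number of remaining terms is at most
\[ m_n^k=b^km_{n-1}^k\le\eta Km_{n-1}^k\le\eta t. \]
So the sum has absolute value at most $2\eta t+O(1)$, which is below $\varepsilon t$ for large~$t$.

For such $t$, the sequences $Y$ and $R$ agree in at least $(1-\varepsilon)t/2$ positions below $t$. As $Y$ and $\varepsilon$ were arbitrary, $\Gamma(X)\ge1/2$.
\end{proof}

Lemma~\ref{lem:positive} and Proposition~\ref{prop:half} already answer the Gamma question.

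\subsection*{Infinitely often equal functions}
Since any positive $\delta$ will do in the definition of avoidability, a greedy choice of well separated strings is enough to bring in the i.o.e.\ functions.

\begin{lemma}\label{lem:ioe}
If $X$ computes no $2^{(2^n)}$-i.o.e.\ function then $X$ is avoidable.
\end{lemma}

\begin{proof}
We take $b=16$ and $\delta=1/8$, and ignore $n=0$. Let $N=16^n$. Run through $\bits^N$ in lexicographic order, keeping a string if its distance from each string kept so far exceeds $1/4$. The closed balls of radius $1/4$ around the kept strings cover $\bits^N$. Each ball has size
\[ \sum_{i\le N/4}\binom Ni\le\sum_{i\le N}\binom Ni3^{N/4-i}=3^{N/4}(4/3)^N=2^N(16/27)^{N/4}. \]
So at least $(27/16)^{N/4}\ge2^{N/8}\ge2^{(2^n)}$ strings are kept. Let $c^n_i$, for $i<2^{(2^n)}$, be the first ones.

Given an $X$-computable sequence $\seq{v_n}$, let $f(n)$ be the least $i$ that minimises $d(v_n,c^n_i)$. Since $f\le_T X$, there is a computable $g$ with $g(n)<2^{(2^n)}$ that differs from $f$ at almost all $n$. Put $w_n=c^n_{g(n)}$. For almost all $n$,
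\[ 1/4<d(c^n_{f(n)},w_n)\le d(c^n_{f(n)},v_n)+d(v_n,w_n)\le2\,d(v_n,w_n). \qedhere \]
\end{proof}

\begin{theorem}[Monin \cite{Blog}; Monin and Nies \cite{MN15} for (ii)$\to$(iii)]\label{thm:main}
The following are equivalent for each $X$.
\begin{itemize}
\item[(i)] $\Gamma(X)<1/2$.
\item[(ii)] $X$ computes a $2^{(2^n)}$-i.o.e.\ function.
\item[(iii)] $\Gamma(X)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\to$(ii). By Proposition~\ref{prop:half}, $X$ is not avoidable. Now use Lemma~\ref{lem:ioe}.

(ii)$\to$(iii). Suppose that $\Gamma(X)>0$, so that $X$ is avoidable by Lemma~\ref{lem:positive}. Let $f\le_T X$ with $f(n)<2^{(2^n)}$. We show that $f$ is not i.o.e. Identify the numbers below $2^{(2^n)}$ with the strings of length $2^n$. Define $Y$ by $Y(0)=1$ and $Y\upharpoonright[2^n,2^{n+1})=f(n)$. Take $R$ from Proposition~\ref{prop:half} with $\varepsilon=1/4$, and let $g(n)=R\upharpoonright[2^n,2^{n+1})$. Then $g$ is computable, and for almost all $n$,
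\[ \sum_{2^n\le i<2^{n+1}}Y(i)R(i)\le\tfrac14(2^{n+1}+2^n)<2^n, \]
so that $f(n)\ne g(n)$.

(iii)$\to$(i) is trivial.
\end{proof}

It follows that $\Gamma$ takes only the values $0$, $1/2$ and $1$, because $\Gamma(X)>1/2$ implies that $X$ is computable~\cite{HJMS}.

Like Monin's argument, ours also applies to the truth-table degrees. Read ``$X$-computable'' and ``$\le_T X$'' throughout as ``computed from $X$ by a functional that is total on every oracle''. We formed new $X$-computable objects from old ones only by cutting, concatenating, multiplying by computable vectors, and optimising over explicitly given finite sets. Each of these operations preserves totality.

\subsection*{Discussion}
Monin's proof \cite{Blog} starts from blocks of length $\lfloor2^{n/k}\rfloor$. It then uses the list decoding capacity theorem, proved with random codes and Chernoff bounds, to obtain a trace of bounded size. It enlarges the range of the trace by repeatedly passing to even or odd arguments, and extracts a single function by a diagonal argument. A second enlargement gives $\Gamma(X)=0$. The later version of Monin and Nies~\cite{MN21} has the same steps. Greenberg, Kuyper and Turetsky~\cite{GKT} place the result in a general framework, and Hirschfeldt, Jockusch and Schupp~\cite{HJS} adapt Monin's proof to distances between Turing degrees. We know of no earlier proof that avoids list decoding.

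Here the induction in Lemma~\ref{lem:amplify} replaces list decoding, the traces, both enlargements and the diagonal argument. The gap between $0$ and $1/2$ needs no existence theorem for codes at all. The description by i.o.e.\ functions needs only Gilbert's greedy code~\cite{Gilbert}, with decoding to the nearest word. On the other hand, the earlier method dualises to the $\Delta$ operator \cite{MN21}. We make no such claim for Lemma~\ref{lem:amplify}, where each round depends on the one before.

Several ingredients are borrowed. Avoidability is a variant of not computing an infinitely often $\alpha$-equal function in the sense of~\cite{Blog}. Two further ideas come from there: using intervals that are short compared with their position, and linking i.o.e.\ functions to Hamming distance through a code. The block count in Lemma~\ref{lem:positive} adapts one in~\cite{MN15}. Finally, the string $r_n$ in Lemma~\ref{lem:amplify} is a tensor product of $k$ strings, so each of its bits is an exclusive or of $k$ bits. Amplification by such products is the idea of Yao's XOR lemma, which Trevisan~\cite{Trevisan} interpreted as a way of passing from unique decoding to list decoding. What is added here is the use of this idea for $\Gamma$, with the factors chosen one at a time so that each has to avoid only a single $X$-computable string at each length.

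\begin{thebibliography}{10}

\bibitem{ACDJL} U.~Andrews, M.~Cai, D.~Diamondstone, C.~Jockusch and S.~Lempp.
Asymptotic density, computable traceability, and 1-randomness.
\emph{Fund. Math.} 234 (2016), 41--53.

\bibitem{Gilbert} E.~N. Gilbert.
A comparison of signalling alphabets.
\emph{Bell System Tech. J.} 31 (1952), 504--522.

\bibitem{GKT} N.~Greenberg, R.~Kuyper and D.~Turetsky.
Cardinal invariants, non-lowness classes, and Weihrauch reducibility.
\emph{Computability} 8 (2019), 305--346.

\bibitem{HJMS} D.~Hirschfeldt, C.~Jockusch, T.~McNicholl and P.~Schupp.
Asymptotic density and the coarse computability bound.
\emph{Computability} 5 (2016), 13--27.

\bibitem{HJS} D.~Hirschfeldt, C.~Jockusch and P.~Schupp.
Coarse computability, the density metric, Hausdorff distances between Turing degrees, perfect trees, and reverse mathematics.
arXiv:2106.13118.

\bibitem{Blog} B.~Monin.
A resolution of the Gamma question.
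In A.~Nies (editor), \emph{Logic Blog 2016}, Section~5. arXiv:1703.01573.

\bibitem{Monin} B.~Monin.
An answer to the Gamma question.
\emph{Proceedings of LICS 2018}.

\bibitem{MN15} B.~Monin and A.~Nies.
A unifying approach to the Gamma question.
\emph{Proceedings of LICS 2015}, 585--596.

\bibitem{MN21} B.~Monin and A.~Nies.
Muchnik degrees and cardinal characteristics.
\emph{J. Symb. Log.} 86 (2021). arXiv:1712.00864.

\bibitem{Trevisan} L.~Trevisan.
List decoding using the XOR lemma.
Electronic Colloquium on Computational Complexity, report TR03-042, 2003.

\end{thebibliography}

\end{document}
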